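# Competitive equilibrium with arbitrary frictions in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balkanski, En and Faenza give an algorithm for competitive equilibrium with gross substitutes valuations and piecewise linear payment frictions. We remove the assumptions of piecewise linearity and, given demand oracles, of separable payments. For any demands that satisfy substitutability and the law of aggregate demand, we compute the outcome of the ascending auction with increment δ in time polynomial in the size of the market and log(1/δ). For piecewise linear frictions we obtain the exact minimum equilibrium in polynomial time, with a bound that is linear in the number of buyers and does not involve the number of pieces. We also show that the earlier algorithm can take superpolynomially many steps, even with linear frictions.

## 1. Introduction

There are $n$ buyers and a set $S$ of $m$ indivisible items. In the model of Balkanski, En and Faenza [BEF], buyer $i$ has utility

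$$u_i(X,p)=v_i(X)-\sum_{j\in X}q_{ij}(p_j)\tag{1}$$

for a bundle $X\subseteq S$ at prices $p$. The valuation $v_i$ satisfies gross substitutes and is given by a value oracle. In their *QITU model*, each $q_{ij}$ is continuous, strictly increasing and piecewise linear, with $q_{ij}(0)=0$.

An *equilibrium* consists of prices $p\ge0$ and disjoint bundles $X_1,\dots,X_n$ such that $X_i$ is optimal for buyer $i$ at $p$ and unsold items have price zero. A *δ-equilibrium* is defined in the same way, except that $X_i$ need only be optimal at some $p^i\ge0$ with $p-\delta\mathbf 1\le p^i\le p$. We write $p^{\min}$ for the coordinatewise least equilibrium price vector.

### Previous results

- **Piecewise linear frictions.** The main theorem of [BEF] states that a QITU equilibrium can be computed in polynomial time. The stated bound is $O((K+m)n^6m^6)$, where $K$ is the total number of pieces, and the output prices are $p^{\min}$. The algorithm extends unit-demand algorithms of Alkan [Al] and of Dütting, Henzinger and Weber [DHW]. Oki and Sato [OS] allow multiple units. They compute each price direction in strongly polynomial time and prove finite convergence to $p^{\min}$.
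- **Rent division.** For unit demand and piecewise linear utilities, Arunachaleswaran, Barman and Rathi [ABR] give an approximation scheme polynomial in $1/\varepsilon$. They place the exact problem in PPAD ∩ PLS and state that no polynomial algorithm is known.
- **General preferences.** Existence and lattice structure are known under substitutability conditions [KC, FJJT, Sch]. The Kelso–Crawford auction [KC] takes a number of steps proportional to $1/\delta$.
- **General fixed-point methods.** The recent Tarski algorithm of [CGLRY] uses $O(5^m(\log N)^{\lceil\log_2m\rceil})$ queries on $[N]^m$. The algorithm of [HLSW] for $\ell_1$-contractions is efficient in queries but is not known to be efficient in time. Fan and Kim [FK] recently solved one problem of the latter kind, ARRIVAL, in polynomial time.

### New results

Call a demand function $D$, from price vectors to bundles, *regular* if for all $p\le p'$:

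- **(S)** $\{j\in D(p):p_j=p'_j\}\subseteq D(p')$;
- **(L)** $|D(p')|\le|D(p)|$.

These are substitutability [KC] and the law of aggregate demand [HM]. Ties are assumed to be broken already, and no form of utility is assumed. All our algorithms are deterministic, and $\ell\ge1$ is an integer.

**Theorem A (general preferences).** Suppose the buyers have regular demands on $[0,V]^S$ and nobody demands an item priced at $V$. For $\delta=V2^{-\ell}$, a δ-equilibrium can be computed with $O(nm^3\ell^2)$ demand queries and $O(m)$ further operations per query.

**Theorem B (arbitrary frictions).** In model (1), let the $q_{ij}$ be arbitrary nondecreasing functions given by evaluation oracles. Let $V>0$ satisfy $q_{ij}(V)>v_i(\{j\})-v_i(\emptyset)$ for all $i,j$, and let $\delta=V2^{-\ell}$.

1. A δ-equilibrium can be computed with $O(nm^4\ell^2)$ value queries and arithmetic operations, and $O(nm^2\ell)$ evaluations of the $q_{ij}$.
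2. Suppose all difference quotients of the $q_{ij}$ on $[0,V]$ lie in $[\alpha,\beta]$, where $\alpha>0$. Then $p^{\min}$ exists, and the computed prices satisfy $\|p-p^{\min}\|_\infty\le(5\beta/\alpha)^m\delta$.

In the second case, $\ell=O(\log(V/\varepsilon)+m\log(5\beta/\alpha))$ therefore gives $p^{\min}$ to within $\varepsilon$.

**Theorem C (exact equilibrium).** Consider a QITU market in which all values $v_i(X)$, and the slopes, intercepts and finite endpoints of all pieces, are rationals with numerator and denominator at most $2^L$ in absolute value ($L\ge1$). An exact equilibrium with prices $p^{\min}$ can be computed with $O(nm^6L^2)$ value queries and arithmetic operations on numbers of $O(mL)$ bits. The pieces need only be accessible as sorted arrays.

Theorem C is polynomial in the bit model, but it is not strongly polynomial. The bound stated in [BEF] has no factor $L$. However, that bound does not hold for their algorithm.

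**Proposition D.** There are markets with $m$ items, $m+1$ unit-demand buyers, linear $q_{ij}$ and $L=\mathrm{poly}(m)$ on which the algorithm of [BEF], for a permitted order of the buyers, makes $m^{\Omega(\log m)}$ price increases.

Theorem C thus supplies a proof of polynomial solvability for QITU, and Theorems A and B go beyond that model. Section 6 applies them to trading networks, multiple units and rent division. Theorem A is consistent with the NP-hardness results of [BEF] for nonseparable payments, since in those instances a single demand query is a knapsack problem.

**Method.** We run the ascending auction on a coarse price grid, bisect the cell in which each price ends, and restart from zero. The coarse outcome may be far from the true one. We show that at least one of the bisected cells nevertheless contains the true price of its item, although we cannot tell which. This can happen only $m\ell$ times. The idea is modelled on the decision-tree argument of Blum and Impagliazzo [BI], in which checking a wrong certificate reveals part of the right one.

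## 2. The ascending auction

**Lemma 1.** Let $D$ be regular on a product set. If $p\le p'$ on $R\subseteq S$ and $p\ge p'$ off $R$, then $|D(p)\cap R|\ge|D(p')\cap R|$.

*Proof.* Let $r$ be the coordinatewise minimum of $p$ and $p'$. It equals $p$ on $R$ and $p'$ off $R$. By (S), $D(r)\cap R\subseteq D(p)$ and $D(r)\setminus R\subseteq D(p')$. The second inclusion and (L) give $|D(r)\cap R|\ge|D(p')\cap R|$. The first inclusion finishes the proof. ∎

A *ladder market* has, for each item $j$, a finite ladder of prices $g_{j,0}<\dots<g_{j,k_j}$ with $k_j\ge1$. It has regular demands $D_1,\dots,D_n$ on the product of the ladders, subject to:

- **(B)** For each item, at most one buyer ever demands it at its top price.

We use a version of the Kelso–Crawford auction that raises a price for one buyer at a time. Item $j$ has a counter $z_j\in\{0,\dots,nk_j\}$. If $z_j=nh+r$ with $0\le r<n$, then buyers $1,\dots,r$ are quoted $g_{j,h+1}$ and the others are quoted $g_{j,h}$.

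Let $P_i(z)$ be the vector of quotes to buyer $i$. Its $j$-th coordinate is a nondecreasing function of $z_j$ alone, and $P_1(z)$ lists the highest quotes. Put

$$d_R(z)=\sum_i|D_i(P_i(z))\cap R|,\qquad d_j=d_{\{j\}}.$$

Call $z$ *feasible* if $d_j(z)\le1$ for all $j$.

> **Auction.** Start at $z=0$. While some $j$ has $d_j(z)\ge2$, increase $z_j$ by one.

By (B) the counters stay in range. So the auction stops at a feasible vector $z^*$ after at most $n\sum_jk_j$ increments. Each increment needs one demand query.

**Lemma 2.**

1. If $z_j^*>0$, then $d_j(z^*)=1$.
2. If $R\ne\emptyset$ and $z^*_j>0$ for all $j\in R$, then $d_R(z^*-\mathbf 1_R)>|R|$.
3. The vector $z^*$ is the least feasible vector. In particular, it does not depend on the order of the increments.

*Proof.* An increment of $z_j$ changes one quote to one buyer. It lowers $d_j$ by at most one, and by (S) it lowers no other $d_k$. Hence $d_j\ge1$ at all times after the first increment of $z_j$. This proves part 1.

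For part 2, let $w$ be the state just before the last increment of a counter in $R$, and let $j$ be that counter. Then $d_j(w)\ge2$. Every other $k\in R$ has $w_k=z_k^*>0$, so $d_k(w)\ge1$. Thus $d_R(w)>|R|$. The vector $z^*-\mathbf 1_R$ is at most $w$ on $R$ and at least $w$ off $R$. Applying Lemma 1 to each buyer gives $d_R(z^*-\mathbf 1_R)\ge d_R(w)$.

For part 3, let $z$ be feasible and suppose $R=\{j:z_j<z_j^*\}$ is nonempty. Lemma 1 and part 2 give $d_R(z)\ge d_R(z^*-\mathbf 1_R)>|R|$, a contradiction. ∎

## 3. Bisecting the auction

**Theorem 3.** If $k_j\le2^\ell$ for all $j$, then $z^*$ can be computed with $O(nm^3\ell^2)$ demand queries and $O(m)$ further operations per query.

Relabel the ladder of item $j$ as $\{0,1,\dots,k_j\}$, and call this the *fine* market. Its final prices are $p^*=P_1(z^*)$, that is, $p_j^*=\lceil z_j^*/n\rceil$.

Choose subsets $G_j$ with $\{0,k_j\}\subseteq G_j\subseteq\{0,\dots,k_j\}$. Restricting the demands to $\prod_jG_j$ gives another ladder market, the *coarse* market. Write $\hat P_i$, $\hat d_R$ and $\hat z$ for its quotes, demand counts and auction outcome.

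A *cell* of item $j$ is an interval $(a,b]$ between consecutive points of $G_j$. It is *long* if $b-a>1$ and *short* otherwise.

Suppose $\hat z_j>0$. Let $b_j$ be the highest final quote for $j$, let $a_j$ be its predecessor in $G_j$, and let $r_j\in\{1,\dots,n\}$ be the number of buyers quoted $b_j$. If $\hat z_j=0$, put $a_j=-1$, $b_j=0$ and $r_j=n$. In both cases call $(a_j,b_j]$ the *active cell* of $j$, and define the fine counter

$$y_j=n(b_j-1)+r_j.$$

Note that $y_j>0$ if and only if $\hat z_j>0$.

> **Algorithm.** Start with $G_j=\{0,k_j\}$ for all $j$, and repeat:
> 1. Run the auction in the coarse market, starting from zero.
> 2. If all active cells are short, return $y$.
> 3. For each $j$ whose active cell is long, insert $\lfloor(a_j+b_j)/2\rfloor$ into $G_j$.

**Lemma 4 (progress).** Suppose there is no item $j$ whose active cell is long and contains $p_j^*$. Then all active cells are short, and $y=z^*$.

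*Proof.* We first compare the quotes for a single item $j$. There are three cases.

**(i) The active cell is short.** Every buyer's coarse quote at counter $\hat z_j$ equals her fine quote at $y_j$. If $y_j>0$, her coarse quote at $\hat z_j-1$ also equals her fine quote at $y_j-1$.

**(ii) The active cell is long and $z_j^*<y_j$.** Then $p_j^*\le b_j$, so the hypothesis gives $p_j^*\le a_j$. Every fine quote at $z_j^*$ is at most $a_j$. Every coarse quote at $\hat z_j-1$ is at least $a_j$.

**(iii) The active cell is long and $z_j^*\ge y_j$.** Then $p_j^*\ge b_j$, so the hypothesis gives $p_j^*>b_j$. Hence $z_j^*>nb_j\ge y_j$. Every fine quote at $z_j^*-1$ or $z_j^*$ is at least $b_j$. Every coarse quote at $\hat z_j$ is at most $b_j$.

Suppose $R=\{j:z_j^*<y_j\}$ is nonempty. Then $\hat z_j>0$ on $R$. For each buyer $i$, cases (i) and (ii) give $P_i(z^*)\le\hat P_i(\hat z-\mathbf 1_R)$ on $R$. Cases (i) and (iii) give the reverse inequality off $R$. Lemma 1, followed by Lemma 2 in the coarse market, yields

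$$d_R(z^*)\ge\hat d_R(\hat z-\mathbf 1_R)>|R|.$$

This contradicts the feasibility of $z^*$. Therefore $y\le z^*$.

Now let $R=\{j:z_j^*>y_j\}$. By (iii), this set contains every item whose active cell is long. Cases (i) and (iii) give $\hat P_i(\hat z)\le P_i(z^*-\mathbf 1_R)$ on $R$, and (i) gives equality off $R$. If $R$ were nonempty, Lemma 1, followed by Lemma 2 in the fine market, would yield

$$\hat d_R(\hat z)\ge d_R(z^*-\mathbf 1_R)>|R|.$$

This contradicts the feasibility of $\hat z$. So $R$ is empty, which proves both claims. ∎

*Proof of Theorem 3.* When the algorithm stops, Lemma 4 shows that it returns $z^*$.

In every earlier round some active cell is long. By Lemma 4, there is then an item $j$ for which the algorithm bisects the cell containing $p_j^*$. The number $p_j^*$ is fixed, and the cell containing it has initial length at most $2^\ell$. So this cell can be bisected at most $\ell$ times. There are therefore at most $m\ell+1$ rounds.

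Each round adds at most one point to each $G_j$, so every item has at most $m\ell+1$ cells. Each coarse auction thus uses at most $n+nm(m\ell+1)$ queries. Updating the counts $\hat d_j$ takes $O(m)$ operations per query. ∎

*Proof of Theorem A.* Use the ladder $\{0,\delta,2\delta,\dots,V\}$ for each item. Return $p=P_1(z^*)$ and $X_i=D_i(P_i(z^*))$. The bundles are disjoint by feasibility, and $p-\delta\mathbf 1\le P_i(z^*)\le p$. By Lemma 2, every item with a positive price is sold. ∎

**The dependence on $\ell$ can be made nearly optimal.** Theorem 3 itself computes each coarse outcome with $O(nm^3\log^2(2m\ell))$ queries. Using it in Step 1 gives $O(nm^4\ell\log^2(2m\ell))$ queries in total. Conversely, take one item and two buyers who demand it exactly at prices below an unknown $t\in\{0,\dots,2^\ell\}$. Then $p^*=t$ and each query returns one bit, so at least $\ell$ queries are needed.

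**Condition (L) cannot be dropped from Theorem 3.** Take two items with ladders $\{0,\dots,N\}$, and two buyers who never demand an item priced $N$. Subject to this rule, buyer 2 demands the cheaper item (item 2 on ties), and buyer 1 demands each $j$ with $p_j\le p_{3-j}+1$. While all quotes are below $N$, buyer 1 also demands buyer 2's item. So some final price is $N$.

Now fix an even $t$ with $2\le t\le N-2$. Remove item 2 from buyer 1's demand at $(t-1,t)$, $(t,t)$ and $(t,t+1)$. Condition (S) still holds, and $z'=(2t,2t)$ becomes feasible. The auction never passes $z'$, because $z\le z'$ and $z_j=z'_j$ imply $d_j(z)\le d_j(z')\le1$ by (S). Hence the outcome changes. Different $t$ modify disjoint sets of price vectors, so $\Omega(N)$ queries are needed.

## 4. Gross substitutes with arbitrary frictions

We use two standard properties of a gross substitutes valuation $v$ [GS, FY]. Write $c(X)=\sum_{j\in X}c_j$, and use $+$ and $-$ for adding and removing items.

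- **Exchange.** For all $X,Y$ and $k\in X\setminus Y$, there is $J\subseteq Y\setminus X$ with $|J|\le1$ such that $v(X)+v(Y)\le v(X-k+J)+v(Y+k-J)$.
- **Single improvement.** A bundle maximizes $v(X)-c(X)$ if no single addition, removal or swap improves it.

For $c\in\mathbb R^S$, let $F(c)$ be the set of maximizers of $v(X)-c(X)$. Number the items $1,\dots,m$ and put $w_j=2^j$. Let $f(c)$ be the member of $F(c)$ with least $w(X)$. It is the unique member of $F(c+\eta w)$ for all small $\eta>0$. The next lemma collects familiar consequences of the exchange property.

**Lemma 5.**

1. Let $c'$ arise from $c$ by raising coordinate $j$. Then either $f(c')=f(c)$, or $j\in f(c)$ and $f(c')$ equals $f(c)-j$ or $f(c)-j+k$ for some $k$. In particular, $f$ is regular.
2. For $\lambda\ge0$, we have $f(c+\lambda\mathbf 1)\subseteq f(c)$.
3. Let $X\in F(c)$, $Y\in F(c')$ and $\lambda\ge0$. If $c'_j-c_j>\lambda$ on $R$ and $c'_j-c_j<\lambda$ off $R$, then $|X\cap R|\ge|Y\cap R|$.

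*Proof.* For parts 1 and 2, put $X=f(c)$, $Y=f(c')$ and $\Delta=c'-c$. Adding $\eta w$ to both cost vectors, we may assume that $X$ and $Y$ are unique maximizers. For $k\in X\setminus Y$, take $J$ from the exchange property. Uniqueness gives

$$v(X)-v(X-k+J)>c_k-c(J),\qquad v(Y)-v(Y+k-J)>c'(J)-c'_k.$$

The left sides sum to at most zero, so $\Delta_k>\Delta(J)$. Symmetrically, for $k\in Y\setminus X$, the exchange set $J\subseteq X\setminus Y$ satisfies $\Delta(J)>\Delta_k$.

If $\Delta=\lambda\mathbf 1$ with $\lambda\ge0$, the last inequality is impossible. This proves part 2.

In part 1, the inequality $\Delta_k>\Delta(J)\ge0$ shows that $X\setminus Y\subseteq\{j\}$. We are done unless there is some $k\in Y\setminus X$. Its exchange set must be $\{j\}$. With $u(Z)=v(Z)-c(Z)$, we get

$$u(X)+u(Y)\le u(X-j+k)+u(Y-k+j)\le u(X-j+k)+u(X).$$

Neither $Y$ nor $X-j+k$ contains $j$, so $X-j+k$ is also at least as good as $Y$ at $c'$. Uniqueness gives $Y=X-j+k$. Regularity follows by raising one coordinate at a time.

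For part 3, slightly lower $c$ on $X$ and raise it off $X$, and do the same for $c'$ and $Y$. The strict inequalities persist, and now $X=f(c)$ and $Y=f(c')$. Lemma 1 and part 2 give

$$|X\cap R|\ge|f(c'-\lambda\mathbf 1)\cap R|\ge|Y\cap R|.\qquad∎$$

*Proof of Theorem B, part 1.* Let $f_i$ be the function $f$ for $v_i$, and put $D_i(p)=f_i((q_{ij}(p_j))_{j\in S})$. This demand is regular because each $q_{ij}$ is nondecreasing. The exchange property with $Y=\emptyset$ gives $v_i(X)-v_i(X-j)\le v_i(\{j\})-v_i(\emptyset)$ for $j\in X$. So no optimal bundle contains an item priced at $V$ or more, and Theorem A applies.

By Lemma 5(1), changing one cost in either direction leaves $O(m)$ candidates for the new demand. Each increment therefore costs $O(m)$ value queries and operations. The initial demand $D_i(0)$ is obtained from $D_i(V\mathbf 1)=\emptyset$ by $m$ such changes. We evaluate $q_{ij}$ only when a point enters $G_j$, which makes $O(nm^2\ell)$ evaluations in all. ∎

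For part 2, put $\kappa=\beta/\alpha$ and $C=(5\kappa)^m$. The next lemma is an analogue, with frictions, of the proximity bound of Demange, Gale and Sotomayor [DGS].

**Lemma 6.** Let $p$ be the prices computed with an increment at most $\delta$. Let $p'\in[0,V]^S$ be the prices of any δ-equilibrium. Then $p\le p'+C\delta\mathbf 1$.

*Proof.* Put $\theta_r=(5\kappa)^r\delta$, and suppose some $p_j-p'_j$ exceeds $\theta_m$. The other $m-1$ differences miss one of the $m$ intervals $(\theta_r,\theta_{r+1}]$, $0\le r<m$. So there are $\theta\ge\delta$ and a nonempty set $R$ with

$$p_j-p'_j>5\kappa\theta\quad(j\in R),\qquad p_j-p'_j\le\theta\quad(j\notin R).$$

The prices $p$ are positive on $R$. By Lemma 2, the quotes $x^i=P_i(z^*-\mathbf 1_R)$ satisfy $\sum_i|D_i(x^i)\cap R|>|R|$. They also satisfy $p-\delta\mathbf 1\le x^i\le p$.

Let $Y_i$ be the bundles of the δ-equilibrium. Each $Y_i$ is optimal at some $y^i\ge0$ with $p'-\delta\mathbf 1\le y^i\le p'$. We compare buyer $i$'s costs at $x^i$ and $y^i$.

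- On $R$, we have $x^i_j-y^i_j>4\kappa\theta$, so $q_{ij}(x_j^i)-q_{ij}(y_j^i)>4\beta\theta$.
- Off $R$, we have $x^i_j-y^i_j\le2\theta$, so $q_{ij}(x_j^i)-q_{ij}(y_j^i)\le2\beta\theta$.

Lemma 5(3) with $\lambda=3\beta\theta$ gives $|Y_i\cap R|\ge|D_i(x^i)\cap R|$. Summing over $i$ contradicts the disjointness of the $Y_i$. ∎

*Proof of Theorem B, part 2.* Let $p^{(\ell)}$ be the output for $\delta_\ell=V2^{-\ell}$. For $\ell'\ge\ell$, Lemma 6 applies in both directions with $\delta=\delta_\ell$, and gives $\|p^{(\ell)}-p^{(\ell')}\|_\infty\le C\delta_\ell$. So the outputs converge to some $\bar p$ with $\|p^{(\ell)}-\bar p\|_\infty\le C\delta_\ell$.

Some allocation occurs for infinitely many $\ell$. By continuity it forms an equilibrium with $\bar p$. Every equilibrium price vector $p'$ lies in $[0,V]^S$, because items with positive prices are sold. Lemma 6 then gives $\bar p\le p'$. Hence $\bar p=p^{\min}$. ∎

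## 5. Exact equilibrium

*Proof of Theorem C.* Theorem B applies with $\alpha=2^{-L}$, $\beta=2^L$ and $V=2^{2L+2}$. Put $H=2^{7mL}$.

**The coordinates of $p^{\min}$ have a common denominator at most $H$.** Fix an equilibrium allocation for $p^{\min}$. For each $i,j$, fix a closed piece of $q_{ij}$ containing $p_j^{\min}$. Let $Q$ be the set of vectors $p\ge0$ that lie in these pieces, vanish on unsold items, and give no buyer a profitable addition, removal or swap.

The set $Q$ is a polyhedron. By the single improvement property, all its points are equilibrium prices. So $p^{\min}$ is its least point, and hence a vertex.

Each constraint of $Q$ has at most two variables. It involves at most six input numbers: two values, two slopes and two intercepts. After clearing denominators, the constraint is integral and its coefficient vector has Euclidean norm at most $\sqrt2\cdot2^{6L}\le2^{7L}$. Cramer's rule and Hadamard's inequality prove the claim.

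**Recovering the prices.** Choose $\ell=O(mL)$ with $(C+1)\delta<1/(2H^2)$, and run the algorithm of Theorem B. It returns prices $p$ and disjoint bundles $X_i$, each optimal at some $p^i$. The vector $p$ and all the $p^i$ are at distance less than $1/(2H^2)$ from $p^{\min}$ in every coordinate.

Distinct rationals with denominators at most $H$ differ by at least $1/H^2$. So $p_j$ determines $p_j^{\min}$, and continued fractions find it in $O(mL)$ operations.

**The computed allocation is an equilibrium allocation at $p^{\min}$.** An unsold item has $p_j=0$, and therefore $p_j^{\min}=0$.

Suppose an addition, removal or swap improves $X_i$ at $p^{\min}$. Its gain is a positive rational with denominator at most $2^{6L}H$, so it is at least $1/(2^{6L}H)$. Moving from $p^{\min}$ to $p^i$ changes the gain by less than

$$\frac{2\beta}{2H^2}=\frac{2^L}{H^2}\le\frac1{2^{6L}H}.$$

The same move would then improve $X_i$ at $p^i$, a contradiction. By the single improvement property, $X_i$ is optimal at $p^{\min}$.

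**Cost.** Theorem B uses $O(nm^6L^2)$ operations and $O(nm^3L)$ evaluations. Each $q_{ij}$ has at most $2^{O(L)}$ distinct breakpoints, so an evaluation by binary search takes $O(L)$ operations. All numbers that occur have $O(mL)$ bits. ∎

## 6. Three consequences

**Trading networks with frictions.** Let $S$ be a set of trades, each with a buying firm and a selling firm, as in [FJJT, Sch]. Suppose the firms have single-valued demands that satisfy full substitutability and the laws of aggregate demand and supply. Suppose also that no firm buys at price $V$ or sells at price $-V$.

Following [HKNOW], let $D_i(p)$ consist of the trades that firm $i$ buys, together with those it could sell but does not. The assumptions on demand are (S) and (L) for $D_i$. Condition (B) holds on a ladder from $-V$ to $V$ with increment $\delta$, since only the seller can demand a trade at the top price.

At $z^*$, each trade $j$ is demanded by exactly one firm. This follows from Lemma 2 if $z_j^*>0$, and from feasibility and the seller's refusal to sell if $z_j^*=0$. So the buyer buys exactly when the seller sells. Theorem 3 therefore finds a set of trades and a price vector such that every firm's trades are its demand at prices within $\delta$ of that vector. The time is polynomial in the size of the network and $\log(V/\delta)$.

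**Multiple units.** The strong substitutes valuations of [OS] satisfy gross substitutes when each unit is treated as a separate item. The vector $p^{\min}$ is unique, so by symmetry it gives equal prices to units of the same good. Their valuations are monotone, so unsold units can be given away at price zero. For rational data, Theorem C thus computes their minimum equilibrium in time polynomial in $n$, $L$ and the total number of units.

**Exact rent division.** Suppose $m$ agents have continuous, strictly decreasing, piecewise linear utilities $U_{ij}(p_j)$ for $m$ rooms, with rational data. There is a least nonnegative envy-free price vector $p^{\rm opt}$ [SY]. Choose $M$ so that all $U_{ij}(0)+M$ are positive. Use these numbers as unit-demand values, with $q_{ij}(x)=U_{ij}(0)-U_{ij}(x)$.

In equilibrium every agent gets a room. Otherwise some room is unsold or redundant to its holder, so it has price zero, and an agent with no room would want it. Hence $p^{\min}$ is envy-free, and $p^{\rm opt}\le p^{\min}$. Every agent is then at least as well off at $p^{\rm opt}$ as at $p^{\min}$, so $p^{\rm opt}$ is also an equilibrium price vector. The two vectors are therefore equal.

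By Theorem C, the problem that [ABR] placed in PPAD ∩ PLS is solvable in polynomial time, even when the optimal prices are required.

## 7. Proof of Proposition D

For unit-demand buyers, the algorithm of [BEF] works as follows. It inserts buyers one at a time, in any order. During an insertion it maintains an alternating tree of best-item edges, rooted at the new buyer, until the tree contains an unassigned item. Only items in the tree rise in price, no item leaves the tree, and every assigned buyer always holds a best item. Each price increase moves $p$ along one line segment.

Their count of price increases (Sections 4.4 and 5.3 of [BEF]) assumes that each increase reaches a breakpoint of some $q_{ij}$ or adds an item to the tree. But an increase can also stop because a buyer becomes indifferent to an item already in the tree. We force many such events.

We use the parametric shortest path lower bound of Carstensen, in the form proved by Mulmuley and Shah [MS] (see also [GR]), with the weights negated. It provides acyclic digraphs on vertices $1,\dots,m$, in topological order, and integers $a_e,b_e$ of $\mathrm{poly}(m)$ bits, such that

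$$W(t)=\max_{P:\,1\to m}\ \sum_{e\in P}(a_et+b_e)$$

has $m^{\Omega(\log m)}$ linear pieces.

Translate $t$ so that all breakpoints lie in $(1,T)$, where $T\le2^{\mathrm{poly}(m)}$ is an integer. Then subtract $B(l-k)$ from $b_{kl}$ on each arc $kl$, with $B$ large enough that all $b_e<0$. This changes $W$ only by a constant.

Put $\phi_e(x)=(1+\varepsilon a_e)x+\varepsilon b_e$, and let $\phi_P$ be the composition of these maps along a path $P$. Then

$$\phi_P(t)=t+\varepsilon\sum_{e\in P}(a_et+b_e)+\varepsilon^2E_P(t),$$

where $E_P$ is affine with coefficients bounded by $2^{\mathrm{poly}(m)}$.

In the interior of each piece of $W$, choose a point of $(1,T)$ with $\mathrm{poly}(m)$ bits. For small enough $\varepsilon=2^{-\mathrm{poly}(m)}$, the following hold:

- at each chosen point, every $1\to m$ path that maximizes $\phi_P$ also attains $W$;
- paths with different sums $\sum_{e\in P}a_e$ give maps $\phi_P$ with different slopes;
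- every $\phi_P$ is increasing, positive on $[1,T]$, and at most $2T$ on $[0,T]$.

By the first two properties, $\Phi=\max_{P:1\to m}\phi_P$ has $m^{\Omega(\log m)}$ pieces on $[1,T]$.

Now build the market on items $1,\dots,m$. Buyer $k\ge1$ has utility $3T-p_k$ for item $k$, and utility $3T-\phi_{kl}^{-1}(p_l)$ for item $l$ whenever $kl$ is an arc. Buyer $0$ has utility $T-p_1$ for item 1. All other buyer–item pairs have value zero and $q_{ij}(x)=x$. This is a unit-demand QITU market with linear frictions.

Insert buyers $1,\dots,m$ first. Since $\phi_{kl}^{-1}(0)>0$, each buyer $k$ takes item $k$ at price zero. Then insert buyer $0$.

As long as $p_1<T$ and all prices are below $3T$, buyer $0$ wants only item 1, and every best item of buyer $k$ is $k$ or an out-neighbour of $k$. So the tree contains no unassigned item, and by acyclicity the assignment cannot change.

Since buyer $k$ holds a best item, $p_l\ge\phi_{kl}(p_k)$ on every arc. Each item with a positive price lies in the tree, so it is joined to item 1 by a path on which equality holds. Hence

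$$p_l=\max\Big(0,\ \max_{P:\,1\to l}\phi_P(p_1)\Big)\le2T.$$

The insertion therefore continues until $p_1=T$, and $(p_1,p_m)$ traces the graph of $\Phi$ over $[1,T]$. Each price increase traces a single line segment, so there are $m^{\Omega(\log m)}$ of them. ∎

## 8. Open questions

We do not know whether QITU equilibria can be computed in strongly polynomial time. Nor do we know whether multi-unit markets can be solved in time polynomial in the logarithm of the supplies.
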